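\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\di}{\mathrm d}
\newcommand{\ov}{\overline}
\newcommand{\Sint}{S^{01}_{\rm int}}
\newcommand{\toP}{\overset{\rm P}{\longrightarrow}}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title{Necessary and sufficient conditions in the invariance principle
for biased voter model interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study a weakly biased voter model on $\Z$ with 0's on the far left and 1's
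on the far right. For kernels with mean zero and finite variance, Sun, Swart
and Yu showed that the rescaled density of 1's converges to the indicator of a
half-line whose endpoint is a drifted Brownian motion. We prove that this limit
is obtained, for a suitable time scale and moving frame, if and only if the
kernel is in the domain of attraction of the normal law. We also prove that the
two boundaries of the interface converge in path space if and only if the
kernel gives mass $o(y^{-3})$ to jumps longer than $y$. For regularly varying
tails at or above this threshold, the largest excursion of a boundary has a
Fr\'echet limit law. The results include the unbiased model. The proofs are
based on writing the biased model as a Girsanov transform of the unbiased one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

Let $a$ be a probability measure on $\Z$ with $a(0)=0$, and let $\eps\in[0,1)$.
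In the biased voter model $(X^\eps_t)_{t\geq0}$ with kernel $a$ and bias
$\eps$, every site of $\Z$ has type 0 or 1. A 1 at site $i$ passes its type to
site $j$ at rate $a(j-i)$, and a 0 does so at rate $(1-\eps)a(j-i)$. The case
$\eps=0$ is the ordinary voter model. Our only standing assumptions are that
\begin{itemize}
\item[(i)] the support of $a$ generates the group $\Z$,
\item[(ii)] $\sum_k|k|a(k)<\infty$. We write $m:=\sum_kka(k)$.
\end{itemize}
Let $\Sint$ be the set of $x\in\{0,1\}^\Z$ with $x(i)=0$ and $x(-i)=1$ for all
sufficiently negative $i$. By (ii), the process never leaves $\Sint$. For
$x\in\Sint$, the \emph{weighted midpoint} $M(x)$ is the unique point of
$\Z+\frac12$ such that
\[
D(x):=\sum_{i<M(x)}x(i)=\sum_{i>M(x)}\big(1-x(i)\big).
\]
Thus $x$ differs at $2D(x)$ sites from the \emph{Heaviside state}
$1_{\{i>M(x)\}}$. The \emph{left} and \emph{right boundary} of the interface
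are
\[
L(x):=\min\{i:x(i)=1\}-\tfrac12,\qquad R(x):=\max\{i:x(i)=0\}+\tfrac12 .
\]
They satisfy $L\leq M\leq R$. For $y>0$ we set
\begin{gather*}
a_-(y):=\sum_{k<-y}a(k),\qquad a_+(y):=\sum_{k>y}a(k),\qquad
\ov a(y):=a_-(y)+a_+(y),\\
V(y):=\sum_ka(k)(k^2\wedge y^2),\qquad \tau(y):=y^2/V(y).
\end{gather*}
It is classical that $a$ is in the domain of attraction of the normal law if
and only if
\begin{equation}\label{DA}\tag{DA}
\tau(y)\,\ov a(y)\longrightarrow0\qquad(y\to\infty).
\end{equation}

Throughout the paper, $N\geq1$ is a real parameter tending to infinity, the
state $x\in\Sint$ is fixed, and $\eps_N\in[0,1)$ satisfies
$N\eps_N\to b\in[0,\infty)$. We write $X^N$ for the model with bias $\eps_N$
started in $x$. Given a time scale $s_N>0$ and a velocity $v_N\in\R$, let
\[
\mu^N_t:=\frac1N\sum_{i\in\Z}X^N_{s_Nt}(i)\,\de_{(i-v_Ns_Nt)/N}.
\]
Let $W$ be a standard Brownian motion, $B_t:=W_t-\frac b2t$, and
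$\mu_t(\di y):=1_{\{y\geq B_t\}}\di y$. For $F\in\{L,M,R\}$ we put
\[
F^N_t:=\frac1N\Big(F\big(X^N_{\tau(N)t}\big)-(1-\tfrac12\eps_N)\,m\,\tau(N)\,t\Big).
\]
Measures carry the vague topology, and for processes $\Rightarrow$ denotes weak
convergence in the Skorohod topology on $[0,\infty)$.

\begin{theorem}[Invariance principle]\label{T:main}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] The kernel satisfies \eqref{DA}.
\item[\rm(b)] There exist $s_N>0$ and $v_N\in\R$ such that
$(\mu^N_t)_{t\geq0}\Rightarrow(\mu_t)_{t\geq0}$.
\end{itemize}
If they hold, then one can take $s_N=\tau(N)$ and $v_N=(1-\frac12\eps_N)m$, and
moreover
\begin{equation}\label{strong}
M^N\Rightarrow B\qquad\text{and}\qquad
\frac1N\sup_{t\leq T\tau(N)}D(X^N_t)\toP0\quad(T<\infty).
\end{equation}
\end{theorem}

If $m=0$, $\sigma^2:=\sum_kk^2a(k)<\infty$ and $\eps_N=1/N$, then
$\tau(N)\sim N^2/\sigma^2$, and we recover the invariance principle of Sun,
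Swart and Yu \cite[Thms~1.1 and 1.2]{SSY21}. An example with infinite variance
is $a(k)=c|k|^{-3}$, for which $\tau(N)\sim N^2/(2c\log N)$.

The measures $\mu^N_t$ do not see isolated 1's far to the left of the midpoint.
Our second result says exactly when there are none.

\begin{theorem}[Convergence of the boundaries]\label{T:bound}
Assume \eqref{DA}. Then $L^N\Rightarrow B$ if and only if
\begin{equation}\label{tail}
y^3a_-(y)/V(y)\longrightarrow0\qquad(y\to\infty),
\end{equation}
and in this case $\sup_{t\leq T}|L^N_t-M^N_t|\to0$ in probability for all
$T<\infty$. The same holds for $R^N$ with $a_+$ in place of $a_-$. In
particular,
\[
(L^N,R^N)\Rightarrow(B,B)\qquad\text{if and only if}\qquad\ov a(y)=o(y^{-3}).
\]
\end{theorem}

So a finite third moment is sufficient, and slightly more than is needed. When
\eqref{tail} fails and the tail is regular, we can say how far the boundary
strays. Let
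\[
\Delta(x):=M(x)-L(x),\qquad
\Lambda(r):=\int_r^\infty a_-(y)\,\di y=\sum_k(k-r)^+a(-k)\quad(r\geq0).
\]

\begin{theorem}[Largest excursion of the boundary]\label{T:frechet}
Assume \eqref{DA} and let $a_-$ be regularly varying with index $-\gamma$.
Define $r_N$ by $\tau(N)\Lambda(r_N)=1$ and assume that $\liminf_Nr_N/N>0$.
Then
\[
\P\Big[\sup_{t\leq T\tau(N)}\Delta(X^N_t)\leq y\,r_N\Big]\longrightarrow
\exp\big(-Ty^{1-\gamma}\big)\qquad(T,y>0).
\]
The same holds for $R-M$ with $a_+$ in place of $a_-$.
\end{theorem}

Here $\gamma\geq2$ by \eqref{DA}. The assumption on $r_N$ holds whenever
$\gamma<3$. It also holds in the critical case $\sigma^2<\infty$,
$a_-(y)\sim cy^{-3}$, where $r_N\sim N\sqrt{c/(2\sigma^2)}$.

\subsection{Main ideas of the proofs}

The weighted midpoint was introduced as the key observable in \cite{SSY21}. In
the unbiased model it is a martingale once its drift $m$ is subtracted. Our
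starting point is that, up to a constant change of speed, the biased model is
the unbiased model reweighted by a stochastic exponential of this martingale.
This is a lattice version of Dawson's Girsanov formula \cite{Daw78}, a familiar
way of adding selection to measure-valued diffusions. If the unbiased midpoint
converges to Brownian motion, then the weights converge to a Cameron--Martin
density. This produces the drift. It also shows that events of vanishing
probability for the unbiased model have vanishing probability for the biased
one.

It remains to show that the unbiased interface is sharp. Following Cox and
Durrett \cite{CD95}, one would like to count \emph{inversions}, i.e., pairs
consisting of a 1 and a 0 to its right. If the variance is infinite, their
number has infinite expectation. We therefore count only inversions of length
$O(N)$, and use a combinatorial inequality to show that these already control
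$D$.

For the necessity of \eqref{DA} we look at a scale much smaller than $N$. There
the bias is invisible, whatever the kernel, so statement (b) forces a central
limit theorem for a single random walk.

For the boundaries, we follow the ancestral line of a 1 backwards through
dyadic time scales, using that old ancestral lines are sparse. This strategy is
due to Belhaouari, Mountford, Sun and Valle \cite{BMSV06}. We combine it with
an inequality of Fuk--Nagaev type \cite{FN71} and a separate analysis of the
shortest time scale. The outcome is that every large excursion of $L$ is caused
by a single long jump, and such jumps occur at an explicit rate.

\subsection{Discussion and open problems}\label{S:disc}

The measure-valued invariance principle for finite variance kernels is due to
Athreya and Sun \cite{AS11} in the unbiased case and to \cite{SSY21} in the
biased case. The proof in \cite{SSY21} relies on \emph{interface tightness},
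i.e., positive recurrence of the process modulo translations
\cite{CD95,BMV07,SSY19}. This property is known under a second moment
condition, and fails when a moment of order less than two is infinite
\cite{BMV07}. We make no use of it.

For the unbiased model, convergence of the boundaries was proved in
\cite{NRS05} under a fifth moment and in \cite{BMSV06} under a $(3+\de)$-th
moment. By counting long jumps, it was also shown in \cite{BMSV06} that
tightness fails if $\sum_ka(k)|k|^3\log^{-\beta}(|k|+2)=\infty$ for some
$\beta>1$. The necessity of \eqref{tail} rests on the same observation. For the
biased model, it was conjectured in \cite{SSY21} that a $(3+\de)$-th moment
suffices. Under that assumption, Sun, Swart and Yu \cite{SSY24} later proved
that discrete-time branching-coalescing random walks converge to the Brownian
net. Their result includes the tightness estimate that corresponds to the
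conjecture in discrete time. Theorem~\ref{T:bound} proves the conjecture and
closes the gap between the sufficient and the necessary condition, both with
and without bias.

To state what this means for the dual system, we construct $X^\eps$ from
independent Poisson processes of arrows from $i$ (the \emph{tail}) to $j$ (the
\emph{head}). \emph{Resampling arrows} have rate $(1-\eps)a(j-i)$ and transmit
both types. \emph{Selection arrows} have rate $\eps a(j-i)$ and transmit only
1's. A \emph{dual path} runs backwards in time. It jumps from head to tail at
every resampling arrow that it meets, and it may do so at selection arrows.
For $s<t$, we have $X^\eps_t(j)=1$ if and only if some dual path leads from
$(j,t)$ to a 1 of $X^\eps_s$.

\begin{corollary}[Equicontinuity of dual paths]\label{C:dual}
Assume \eqref{DA} and $m=0$. For bias $\eps_N$, let $p_N(\theta,\de,K)$ be the
probability that some dual path starting in $[-KN,KN]\times[0,K\tau(N)]$ moves
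a distance greater than $\de N$ within time $\theta\tau(N)$. Then
$\lim_{\theta\downarrow0}\limsup_Np_N(\theta,\de,K)=0$ for all $\de,K>0$ if and
only if $\ov a(y)=o(y^{-3})$.
\end{corollary}

This is the estimate that underlies tightness in the Brownian web topology
\cite{FINR04}. We do not identify the limit of the dual paths here. In view of
\cite{SSY24}, we expect convergence to the Brownian net under the same
condition. We also leave open the scaling limit for kernels attracted to a
stable law of index less than two, and the size of $\sup_t\Delta(X^N_t)$ when
\eqref{tail} holds.

Theorem~\ref{T:main} is proved in Subsections~\ref{S:girs}--\ref{S:nec} and the
other results in Subsections~\ref{S:bound} and \ref{S:long}. The appendix
contains the random walk estimates. The letters $c$ and $C$ denote positive
constants that may change from line to line.

\section{Proofs}

\subsection{Change of measure}\label{S:girs}

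In this subsection we reduce the direct half of Theorem~\ref{T:main} to the
unbiased case. Under $\P$, let $\Pi^{ij}$ be independent Poisson processes on
$\R$ of resampling arrows from $i$ to $j$, with rates $a(j-i)$. Let $X$ be the
resulting unbiased model, started in $x$ at time 0. We write
$x_{\rm hv}:=1_{\{i\geq1\}}$ and $\|x-x'\|:=\sum_i|x(i)-x'(i)|$.

Let $I^{10}_k(x)$ be the number of $i$ with $x(i)=1$ and $x(i+k)=0$, define
$I^{01}_k(x)$ analogously, and let $I_k:=I^{10}_k+I^{01}_k$. A telescoping sum
gives
\begin{equation}\label{tele}
I^{01}_k(x)-I^{10}_k(x)=\sum_i\big(x(i+k)-x(i)\big)=k.
\end{equation}
Flips $0\to1$ occur in $X$ at total rate $\sum_ka(k)I^{10}_k$ and lower $M$ by
one. Flips $1\to0$ occur at total rate $\sum_ka(k)I^{01}_k$ and raise $M$ by
one. Let $n^+_t$ and $n^-_t$ count the flips of these two kinds in $(0,t]$.
Since $I_k(x)\leq|k|+2\|x-x_{\rm hv}\|$, the number of flips is dominated by a
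linear birth process with immigration. Hence $X$ is a nonexplosive Markov chain
on $\Sint$, and so is every chain whose rates are at most a constant times
those of $X$. By \eqref{tele},
\[
\ov M_t:=M(X_t)-mt
\]
is a martingale. Its jumps have size one and its quadratic variation is
$[\ov M]_t=n^+_t+n^-_t$.

\begin{lemma}[Girsanov formula]\label{L:girs}
Let $\eps\in[0,1)$ and $\beta:=\eps/(2-\eps)$. Then
\[
Z_t:=(1+\beta)^{n^+_t}(1-\beta)^{n^-_t}e^{\beta mt}
\]
is a martingale with mean one. Under $Z_u\cdot\P$, the arrows from $i$ to $j$
have intensity $a(j-i)[1+\beta(X_{t-}(i)-X_{t-}(j))]$ on $(0,u]$, and
$(X_{(1-\eps/2)t})_{t\leq u}$ is a biased voter model with bias $\eps$.
\end{lemma}

\begin{proof}
Multiply the rates of flips $0\to1$ by $1+\beta$ and those of flips $1\to0$ by
$1-\beta$. By \eqref{tele}, this changes the total jump rate by $-\beta m$ in
every state. Both chains are nonexplosive, so $Z_t$ is their likelihood ratio
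on $[0,t]$. The new chain, run at speed $1-\eps/2$, has bias $\eps$, because
\[
(1-\tfrac12\eps)(1+\beta)=1,\qquad(1-\tfrac12\eps)(1-\beta)=1-\eps.
\]
Finally,
$\di Z_t=\beta Z_{t-}\sum_{i,j}(X_{t-}(i)-X_{t-}(j))(\di\Pi^{ij}_t-a(j-i)\di t)$,
so the intensities follow from Girsanov's theorem for point processes
\cite[Ch.~VIII]{Bre81}.
\end{proof}

The following proposition is proved in Subsection~\ref{S:unb}.

\begin{proposition}[The unbiased interface]\label{P:unb}
Assume \eqref{DA}. Then under $\P$,
\[
\big(N^{-1}\ov M_{\tau(N)t}\big)_{t\geq0}\Rightarrow W\qquad\text{and}\qquad
\frac1N\sup_{t\leq T\tau(N)}D(X_t)\toP0\quad(T<\infty).
\]
\end{proposition}

Fix $T<\infty$. Let $Z^N$ be the variable $Z_{T\tau(N)}$ for $\eps=\eps_N$, and
let $\Q_N:=Z^N\cdot\P$. Under $\Q_N$ we realize $X^N$ up to time $T\tau(N)$ as
$X^N_t:=X_{(1-\eps_N/2)t}$.

\begin{lemma}[Contiguity]\label{L:contig}
Assume \eqref{DA}. If $E_N$ are events with $\P[E_N]\to0$, then
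$\Q_N[E_N]\to0$. Under $\Q_N$, the process $(N^{-1}\ov M_{\tau(N)t})_{t\leq T}$
converges in law to $(B_t)_{t\leq T}$.
\end{lemma}

\begin{proof}
If martingales with uniformly bounded jumps converge in law, then they converge
jointly with their quadratic variations \cite[Cor.~VI.6.29 and VI.6.30]{JS03}.
So Proposition~\ref{P:unb} gives $N^{-2}[\ov M]_{T\tau(N)}\to T$ in
$\P$-probability. We have $N\beta\to b/2$ and
\[
\log Z_t=-\beta(\ov M_t-\ov M_0)-\tfrac12\beta^2[\ov M]_t+O\big(\beta^3[\ov M]_t\big).
\]
Hence, jointly with the convergence to $W$, the variable $Z^N$ converges in law
to $\exp(-\frac b2W_T-\frac{b^2}8T)$. The limit has mean one, as does $Z^N$.
Therefore the $Z^N$ are uniformly integrable, which gives the first claim. The
second then follows from the Cameron--Martin formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, {\rm(a)} implies {\rm(b)} and
\eqref{strong}]
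Under $\Q_N$ we have $M^N_t=N^{-1}\ov M_{(1-\eps_N/2)\tau(N)t}$. So
\eqref{strong} follows from Proposition~\ref{P:unb} and Lemma~\ref{L:contig}.
For a continuous function $f$ with compact support, we have, uniformly in
$x\in\Sint$ and $z\in\R$,
\begin{equation}\label{riemann}
\Big|\frac1N\sum_jf\Big(\frac{j-z}N\Big)x(j)
-\int_{(M(x)-z)/N}^\infty f(y)\,\di y\Big|
\leq\frac{2\|f\|_\infty D(x)}N+o(1).
\end{equation}
Thus \eqref{strong} implies (b) with the stated $s_N$ and $v_N$.
\end{proof}

\subsection{The unbiased interface}\label{S:unb}

In this subsection we prove Proposition~\ref{P:unb}, so we assume \eqref{DA}.
We first fix notation that is used for general kernels in the rest of the
paper.

For $s\leq t$, let $\xi^{j,t}_s$ be the \emph{ancestor} at time $s$ of $(j,t)$,
found by following the arrows in $(s,t]$ backwards. Then
$X_t(j)=X_s(\xi^{j,t}_s)$, and we call $(j,t)$ a \emph{descendant} of
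$(\xi^{j,t}_s,s)$. The ancestral lines are coalescing random walks. We set
\[
\omega_u:=\xi^{0,0}_{-u}+mu,\qquad\omega^*_u:=\sup_{v\leq u}\omega_v,\qquad
\Xi^t_s:=\{\xi^{j,t}_s:j\in\Z\},\qquad\rho(u):=\P[0\in\Xi^u_0].
\]
The walk $\omega$ is centered and jumps by $-k$ at rate $a(k)$. Let $\zeta$ be
the walk that jumps by $k$ at rate $a(k)+a(-k)$, let $\P_k$ be its law when
$\zeta_0=k$, and let $H$ be its hitting time of 0. The difference of two
ancestral lines is distributed as $\zeta$ stopped at $H$. We write $\Gamma(u)$
for the expected number of sites visited by $\zeta$ up to time $u$.

The processes started in $x$ and in $x_{\rm hv}$ differ only at descendants of
$\|x-x_{\rm hv}\|$ sites. They differ at time $u$ with probability at most
$\|x-x_{\rm hv}\|\rho(u)$, which tends to zero by Lemma~\ref{L:dens}. So they
agree after an a.s.\ finite time. For the rest of this subsection we may
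therefore assume that $X_0=x_{\rm hv}$.

\begin{lemma}[Short inversions]\label{L:short}
If $n\geq1$ is an integer and $D(x)\geq n$, then
$\sum_{k=1}^{2n}I^{10}_k(x)\geq n^2$.
\end{lemma}

\begin{proof}
List the 1's of $x$ as $p_1<p_2<\cdots$ and the 0's as $z_1>z_2>\cdots$. The
finite set $\lambda:=\{(i,j):p_i<z_j\}$ contains $\{1,\ldots,n\}^2$, so it
meets each of the $n^2$ residue classes modulo $n\Z^2$. In each class, choose
$(i,j)\in\lambda$ with $i+j$ maximal. Then $p_{i+n}>z_j$ and $z_{j+n}<p_i$.
Hence $[p_i,z_j]$ contains at most $n$ sites of each type, and $z_j-p_i<2n$.
\end{proof}

\begin{lemma}[Sharpness at a fixed time]\label{L:fixed}
For all $\de,T>0$, we have $\sup_{t\leq T\tau(N)}\P[D(X_t)\geq\de N]\to0$.
\end{lemma}

\begin{proof}
Let $k>0$. By translation invariance, $\E[I_k(X_t)]$ is the expected number of
$i\in\Z$ such that exactly one of $i+\xi^{0,t}_0$ and $i+\xi^{k,t}_0$ is
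positive. This equals $\E_k|\zeta_{t\wedge H}|$. By \eqref{tele},
\[
2\,\E[I^{10}_k(X_t)]=\E_k|\zeta_{t\wedge H}|-k.
\]
The right-hand side is nonnegative and nondecreasing in $t$, because
$\zeta_{t\wedge H}$ is a martingale. For $t\leq T\tau(N)$ it is therefore at
most $e^T(\E_k|\zeta_{\ee\wedge H}|-k)$, where $\ee$ is an independent
exponential time with mean $\tau(N)$. Let $n:=\lceil\de N\rceil$. By
Lemma~\ref{L:hit}, the last bound is $o(N)$ uniformly in $1\leq k\leq2n$. The
claim now follows from Lemma~\ref{L:short} and Markov's inequality.
\end{proof}

To make this uniform in time, we show that misplaced sites cannot disappear
quickly. A persistence argument of this kind is used in the tightness proof of
\cite{SSY21}.

\begin{lemma}[Uniform sharpness]\label{L:unif}
For all $T>0$, we have $N^{-1}\sup_{t\leq T\tau(N)}D(X_t)\to0$ in probability.
\end{lemma}

\begin{proof}
For finite $A\subset\Z$, let $A_u:=\{j:\xi^{j,u}_0\in A\}$. Translation
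invariance gives $\E|A_u|=|A|$. Two ancestral lines are independent until they
meet, so by Lemma~\ref{L:range}
\[
\E\big[|A_u|^2\big]\leq|A|^2+\sum_{j,j'}\P\big[\xi^{j,u}_0=\xi^{j',u}_0\in A\big]
=|A|^2+|A|\,\Gamma(u).
\]
Also, the expected number of $j\in A_u$ with $|j-mu-\xi^{j,u}_0|>n$ is
$|A|\,\P[|\omega_u|>n]$.

Fix $\de>0$ and let $n:=\lceil\de N\rceil$, $|A|=4n$ and $u\leq\theta\tau(N)$,
where $\theta\in(0,1)$. By Lemmas~\ref{L:tau} and \ref{L:range}, we have
$\Gamma(u)\leq20\sqrt\theta N$ for large $N$. By the inequalities of Chebyshev
and Markov and by Lemma~\ref{L:one}(i), we can fix $\theta$ so small that the
following holds for all large $N$. With probability at least $3/4$, there are
at least $2n$ sites $j\in A_u$ with $|j-mu-\xi^{j,u}_0|\leq n$.

Let $S$ be the first time at which $D(X_S)\geq4n$. Let $S'$ be the first
multiple of $\theta\tau(N)$ after $S$, and let $q:=M(X_S)+m(S'-S)$. We apply
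the above at time $S$, once to $4n$ sites of type 1 to the left of $M(X_S)$ and
once to $4n$ sites of type 0 to its right. With conditional probability at
least $1/2$, the state $X_{S'}$ has at least $2n$ sites of type 1 in
$(-\infty,q+n]$ and at least $2n$ sites of type 0 in $(q-n,\infty)$. It then
has at least $n$ of the former in $(-\infty,q]$ and at least $n$ of the latter
in $(q,\infty)$, which forces $D(X_{S'})\geq n$. Hence
\[
\P[S\leq T\tau(N)]\leq2\sum_{1\leq l\leq T/\theta+1}
\P\big[D(X_{l\theta\tau(N)})\geq n\big],
\]
which tends to zero by Lemma~\ref{L:fixed}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:unb}]
It remains to prove the convergence of $\ov M$. Let $u_N/\tau(N)\to s\geq0$. We
take expectations in \eqref{riemann} with $x=X_{u_N}$ and $z=mu_N$. The
left-hand side of \eqref{riemann} is bounded, and
$\E[X_u(j)]=\P[j-mu+\omega_u\geq1]$. So Lemmas~\ref{L:unif} and \ref{L:one}(i)
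give
\[
\int f(y)\,\P[\ov M_{u_N}/N\leq y]\,\di y\longrightarrow
\int f(y)\,\P[W_s\leq y]\,\di y
\]
for all continuous $f$ with compact support. Thus $\ov M_{u_N}/N$ converges in
law to $W_s$.

Now let $S_N\leq T\tau(N)$ be stopping times. At time $S_N$, start a second
process $\tilde X$ in the Heaviside state with midpoint $M(X_{S_N})$, using the
same arrows. At a time $u_N$ later, $|M(X)-M(\tilde X)|\leq\|X-\tilde X\|$. The
conditional expectation of the right-hand side is at most $2D(X_{S_N})$, which
is $o(N)$ in probability by Lemma~\ref{L:unif}. Hence, up to an error that
vanishes in probability, $(\ov M_{S_N+u_N}-\ov M_{S_N})/N$ is independent of
the past and converges in law to $W_s$. Deterministic $S_N$ give convergence of
the finite dimensional distributions. The case $s=0$ gives tightness, by
Aldous' criterion \cite[Thm~1]{Ald78}.
\end{proof}

\subsection{Necessity of the normal domain of attraction}\label{S:nec}

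In this subsection we do not assume \eqref{DA}. We construct $X^\eps$ from
resampling and selection arrows as in Subsection~\ref{S:disc}. Let $X'$ be the
process with the same initial state that uses only the resampling arrows. It is
a voter model run at speed $1-\eps$. The proof of the next lemma discards
branchings that have no effect, in the spirit of the relevant branching points
of \cite{SSY24}.

\begin{lemma}[Effect of selection]\label{L:sel}
If $\eps\leq1/2$, $y\geq1$ and $t\leq\tau(y)$, then
$\P[X^\eps_t(j)\neq X'_t(j)]\leq40\,\eps y$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
If $X^\eps_t(j)\neq X'_t(j)$, then some dual path from $(j,t)$ ends at time 0
at a different site than the path that follows no selection arrow. Among the
dual paths with this endpoint, choose one that follows the smallest number
$n\geq1$ of selection arrows. Say it does so after running for times
$s_1<\cdots<s_n$, and put $s_{n+1}:=t$. Consider the path that ignores the
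$l$-th of these arrows and continues along resampling arrows only. It does not
meet the chosen path between $s_l$ and $s_{l+1}$, since otherwise the $l$-th
arrow could be omitted.

The resampling arrows in disjoint time intervals are independent. By the Mecke
formula for the selection arrows, the expected number of dual paths with $n$
selection arrows and this avoidance property is
\[
\eps^n\int_{0<s_1<\cdots<s_n<t}\ \prod_{l=1}^n\sum_ka(k)\,
\P_k\big[H>(1-\eps)(s_{l+1}-s_l)\big]\,\di s_1\cdots\di s_n\leq q^n,
\]
where, by Lemma~\ref{L:range},
\[
q:=\eps\int_0^t\sum_ka(k)\,\P_k[H>(1-\eps)s]\,\di s
\leq\frac{\eps\,\Gamma(t)}{2(1-\eps)}\leq20\,\eps y.
\]
The claim follows since $1\wedge\sum_{n\geq1}q^n\leq2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, {\rm(b)} implies {\rm(a)}]
Let $f$ be continuous with compact support. The limit in (b) has continuous
paths, so $\E\int f\,\di\mu^N_t\to\int f(y)\P[B_t\leq y]\di y$ uniformly in
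$t\leq1$. Fix $K\geq1$. We apply this with $N=Kn$, the test function
$Kf(K\,\cdot\,)$, and $t=w/K^2$. Writing $u:=ws_N/K^2$, we obtain that as
$n\to\infty$,
\begin{equation}\label{zoom}
\sup_{0\leq w\leq1}\Big|\frac1n\sum_jf\Big(\frac{j-v_Nu}n\Big)\E[X^N_u(j)]
-\int f(y)\,\P\Big[W_w-\frac{bw}{2K}\leq y\Big]\di y\Big|\longrightarrow0.
\end{equation}
Fix any sequence $n\to\infty$. By a diagonal argument, \eqref{zoom} remains
true for all $f$ if $K=K_n$ tends to infinity slowly enough. We choose
\[
w_n:=1\wedge\big(K_n^2\tau(n)/s_N\big),\qquad u_n:=w_ns_N/K_n^2\leq\tau(n).
\]
Since $\eps_Nn=O(1/K_n)$, Lemma~\ref{L:sel} allows us to replace $X^N_{u_n}$ by
$X'_{u_n}$ in \eqref{zoom}. The initial state differs from $x_{\rm hv}$ at
finitely many sites, so duality for $X'$ gives
\[
\int f(y)\big(\P[Y_n\leq y]-\P[W_{w_n}\leq y]\big)\di y\longrightarrow0,
\quad\text{where}\quad
Y_n:=-\frac1n\big(\xi^{0,0}_{-(1-\eps_N)u_n}+v_Nu_n\big).
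\]
Pass to a subsequence along which $w_n\to w$, and along which either $w_n=1$
for all $n$ or $u_n=\tau(n)$ for all $n$. Then $Y_n$ converges in law to $W_w$.

The law of $Y_n$ is a shifted compound Poisson law with L\'evy measure
$\nu_n=(1-\eps_N)u_n\sum_ka(k)\de_{k/n}$. By the convergence criterion for
infinitely divisible laws \cite[Thm~15.14]{Kal02}, we have
$\nu_n(\{|y|>1\})\to0$ and $\int(y^2\wedge1)\,\nu_n(\di y)\to w$. This says
that
\[
u_n\,\ov a(n)\to0\qquad\text{and}\qquad u_n/\tau(n)\to w.
\]
In either of the two cases it follows that $w=1$, and hence
$\tau(n)\ov a(n)\to0$ along the subsequence. The original sequence was
arbitrary, so \eqref{DA} holds.
\end{proof}

\subsection{Convergence of the boundaries}\label{S:bound}

We derive Theorems~\ref{T:bound} and \ref{T:frechet} from matching lower and
upper bounds on $\Delta$.

\begin{lemma}[Lower bound]\label{L:low}
For all $\eps\in[0,1)$, $u>0$ and integers $r\geq1$,
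\[
\P\Big[\sup_{t\leq u}\Delta(X^\eps_t)<r\Big]\leq e^{-u\Lambda(r)}.
\]
\end{lemma}

\begin{proof}
In a state $x$ with $\Delta(x)<r$, all sites to the left of $M(x)-r$ have type
0. One of them turns into a 1 at rate
\[
\sum_ix(i)\,a_-\big(i-M(x)+r\big)\geq\sum_{i>M(x)}a_-\big(i-M(x)+r\big)=\Lambda(r).
\]
The inequality holds because $a_-$ is nonincreasing and there are as many 1's
to the left of $M(x)$ as 0's to its right. After such a flip, $\Delta\geq r$.
\end{proof}

The upper bound is proved in Subsection~\ref{S:long}.

\begin{proposition}[Upper bound]\label{P:up}
Assume \eqref{DA}. Let $r=r(N)$ be integers with $\liminf_Nr/N>0$. Assume that
there are constants $C_0,p>0$ such that for all large $N$,
\begin{equation}\label{poly}
\tau(N)\,\Lambda(r/u)\leq C_0u^p\qquad(u\geq1).
\end{equation}
Then for all $\eta,T>0$,
\[
\P\Big[\sup_{t\leq T\tau(N)}\Delta(X^N_t)\leq(1+\eta)r\Big]
\geq e^{-T\tau(N)\Lambda(r)}-o(1).
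\]
\end{proposition}

Both bounds have versions for $R-M$, with $a_+$ in place of $a_-$. In
Lemma~\ref{L:low} the rate is then multiplied by $1-\eps$, which is harmless as
$\eps_N\to0$. The proof of Proposition~\ref{P:up} uses the bias only through
Lemma~\ref{L:contig} and the fact that all arrow intensities are multiplied by
at most $1+\beta$. Everything else in it concerns the unbiased model, where
$x(i)\mapsto1-x(-i)$ exchanges the two boundaries and reflects the kernel. So
it suffices to treat $L$.

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Condition \eqref{tail} says that $y\tau(y)a_-(y)\to0$. By Lemma~\ref{L:tau} and
the bound $ya_-(2y)\leq\Lambda(y)$, it is equivalent to
$\tau(y)\Lambda(y)\to0$.

Assume \eqref{tail}, fix $\de>0$, and let $r:=\lceil\de N\rceil$. The function
$\tau\Lambda$ is bounded on $(0,\infty)$. So by Lemma~\ref{L:tau},
\[
\tau(N)\Lambda(r/u)\leq C\,\tau(N)/\tau(r/u)\leq Cu^2\qquad(u\geq1).
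\]
Moreover, $\tau(N)\Lambda(r)\to0$. Proposition~\ref{P:up} shows that
$\sup_{t\leq T}(M^N_t-L^N_t)\leq3\de$ with probability tending to one. Together
with \eqref{strong}, this gives $L^N\Rightarrow B$.

Conversely, assume that $L^N\Rightarrow B$. Then $(L^N,M^N)$ is tight. Any
limit point $(L',M')$ has continuous paths and satisfies $L'\leq M'$. Both
coordinates have the same law, so $L'=M'$. Hence
$\sup_{t\leq1}(M^N_t-L^N_t)\to0$ in probability. Lemma~\ref{L:low} now gives
$\tau(N)\Lambda(\lceil N\rceil)\to0$, which implies \eqref{tail}.

Finally, $V$ is slowly varying and $V(y)\geq1$ for $y\geq1$. So
$\ov a(y)=o(V(y)/y^3)$ forces $V$ to be bounded, and is equivalent to
$\ov a(y)=o(y^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:frechet}]
By Karamata's theorem, $\Lambda$ is regularly varying with index $1-\gamma$. By
Potter's bounds, $\Lambda(r/u)\leq Cu^\gamma\Lambda(r)$ for $r,u\geq1$ (see
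\cite[Section~1.5]{BGT87} for both facts). Lemma~\ref{L:low} with
$r=\lfloor yr_N\rfloor+1$ shows that the limit superior of the probability in
question is at most $\exp(-Ty^{1-\gamma})$. Proposition~\ref{P:up} applies with
$r=\lfloor yr_N/(1+\eta)\rfloor$ and $p=\gamma$. It shows that the limit
inferior is at least $\exp(-T(y/(1+\eta))^{1-\gamma})$. Now let
$\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dual}]
The number of arrows of length greater than $N$ with head in
$[-N,N]\times[0,\tau(N)]$ is Poisson with mean at least $N\tau(N)\ov a(N)$. If
the stated limit is zero, then this mean tends to zero. As in the last proof
but one, this gives $\ov a(y)=o(y^{-3})$.

For the converse, start the biased model at time $s$ in the Heaviside state
with midpoint $q$. Suppose that both boundaries stay in
$(q-\de N/4,q+\de N/4)$ during $[s,s+2\theta\tau(N)]$. Then no dual path passes
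from the left of this interval to its right during that time, since it would
lead from a 0 to a 1. By Theorem~\ref{T:bound}, the probability that the
supposition fails converges to
$\P[\sup_{t\leq2\theta}|B_t|\geq\de/4]=o(\theta)$. We let $(q,s)$ run through a
grid with mesh $\lfloor\de N/4\rfloor$ in space and $\theta\tau(N)$ in time. A
union bound over $O(1/\theta)$ grid points rules out large displacements to the
right. Displacements to the left are handled by reflecting the kernel.
\end{proof}

\subsection{Long arrows}\label{S:long}

\begin{proof}[Proof of Proposition~\ref{P:up}]
We prove the claim with $9\eta$ in place of $\eta$, for $\eta<1/9$. Let
$g:=\lceil5\eta r\rceil$. Call an arrow at time $s$ \emph{long} if its tail
lies to the right of $M(X_{s-})-g$ and its head lies to the left of
$M(X_{s-})-g-r$. Under $\P$, long arrows occur at rate
$\sum_k(k-r)^+a(-k)=\Lambda(r)$. By Lemma~\ref{L:girs}, their intensity under
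$\Q_N$ is at most $(1+\beta)\Lambda(r)$. Let $U:=(1-\frac12\eps_N)T\tau(N)$.
With $\Q_N$-probability at least $e^{-T\tau(N)\Lambda(r)}$, there is no long
arrow in $(0,U]$. By Lemma~\ref{L:contig}, it therefore suffices to show that
\begin{equation}\label{goal}
\P\Big[\sup_{t\leq U}\Delta(X_t)>(1+9\eta)r\text{ and there is no long arrow in }
(0,U]\Big]\longrightarrow0.
\end{equation}

We call $i-ms$ the \emph{position} of site $i$ at time $s$. Fix $K\geq1$, an
integer $l_0\geq0$ and $\theta\in(0,1)$. Let $J$ be the largest integer with
$2^J\leq\theta\tau(N)$. We set
\[
\kappa:=\frac1{48(p+1)},\qquad
d_l:=r\Big(2^{-\kappa l}+\big(2^l/\tau(N)\big)^\kappa\Big)\quad(l_0\leq l<J).
\]
We take $l_0$ so large and $\theta$ so small that $\sum_ld_l\leq\eta r$. Since
$d_l\geq r\tau(N)^{-\kappa/2}\geq rN^{-\kappa}$, we have $d_l\geq3$ for large
$N$. Below, $C$ does not depend on $l_0$, $\theta$ or $N$. We define four
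events of high probability and then show that on their intersection the event
in \eqref{goal} cannot occur.

\medskip\noindent
{\bf The midpoint.} Let $E_1$ be the event that $|\ov M_t|\leq Kr$ and
$|\ov M_t-\ov M_s|\leq\eta r$ for all $s,t\in[0,U]$ with $|t-s|\leq2^{J+1}$. By
Proposition~\ref{P:unb}, $\limsup_N\P[E_1^{\rm c}]$ tends to zero as
$K\to\infty$ and $\theta\to0$.

\medskip\noindent
{\bf The longest time scale.} Let $E_2$ be the event that for each
$s\in2^J\Z\cap(0,U]$, the set $\Xi^{s+2^J}_s$ contains no 1 of $X_s$ that lies
to the left of $M(X_s)$. This set is independent of $X_s$, and its density
$\rho(2^J)$ is $O(1/N)$ for fixed $\theta$, by Lemma~\ref{L:dens}. There are at
most $2T/\theta$ values of $s$. So by Proposition~\ref{P:unb},
\[
\P[E_2^{\rm c}]\leq\sum_s\E\big[1\wedge\rho(2^J)D(X_s)\big]\longrightarrow0.
\]

\medskip\noindent
{\bf Intermediate time scales.} Let $l_0\leq l<J$, $u:=2^l$ and
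$s\in u\Z\cap(0,U]$. Call a site of $\Xi^{s+u}_s$ with position $y\leq Kr$
\emph{fast at level $l$} if its ancestral line reaches, within time $2u$, a
position greater than $\max\{y+d_l,-(K+1)r\}$. Let $E_3$ be the event that
there is no fast site at any level.

The set $\Xi^{s+u}_s$ is independent of the arrows up to time $s$. Summing over
$s$ and $y$, we see that the expected number of fast sites at level $l$ is at
most
\[
\frac{T\tau(N)}u\,\rho(u)\Big(Cr\,\P[\omega^*_{2u}>d_l]
+\int_{d_l}^\infty\P[\omega^*_{2u}>w]\,\di w\Big).
\]
We apply Lemma~\ref{L:one}(ii), the bound $a_-(y)\leq2y^{-1}\Lambda(y/2)$ and
Lemma~\ref{L:tau}. This shows that the last expression is at most
\begin{equation}\label{level}
C\rho(u)\,\frac r{d_l}\,\tau(N)\Lambda(d_l/6)
+C\rho(u)\,\frac{r\,u\,\tau(N)}{\tau(d_l)^2}.
\end{equation}
For the first term we use \eqref{poly}, $r/d_l\leq u^\kappa$, and the bound
$\rho(u)\leq Cu^{-1/2}$ from Lemma~\ref{L:dens}. This term is then at most
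$Cu^{-1/2+\kappa(p+1)}\leq Cu^{-1/4}$. For the second term we use
$\tau(d_l)\geq(d_l/r)^2\tau(r)$, $r/d_l\leq(\tau(N)/u)^\kappa$, and the bound
$\rho(u)\leq CN^{-1}(\tau(N)/u)^{2/3}$ from Lemma~\ref{L:dens}. This term is
then at most
\[
C\,\frac rN\Big(\frac{\tau(N)}{\tau(r)}\Big)^2
\Big(\frac u{\tau(N)}\Big)^{1/3-4\kappa}\leq C\Big(\frac u{\tau(N)}\Big)^{1/4},
\]
by Lemma~\ref{L:tau} and $\liminf_Nr/N>0$. Summing \eqref{level} over $l$ gives
\[
\P[E_3^{\rm c}]\leq C\big(2^{-l_0/4}+\theta^{1/4}\big).
\]

\medskip\noindent
{\bf The shortest time scale.} Let $u_0:=2^{l_0+1}$. Consider an arrow at time
$s\in(0,U]$ whose head $i$ has position $y\in[-(K+2)r,(K+2)r]$. Call it a
\emph{relay} if both of the following hold.
\begin{itemize}
\item The ancestral line of $(i,s)$, which starts by following this arrow,
reaches a position greater than $y+\eta r/2$ within time $u_0$.
\item Some descendant of $(i,s)$ reaches a position less than $y-\eta r/2$
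within time $u_0$.
\end{itemize}
Let $E_4$ be the event that there is no relay.

The first requirement involves the arrow itself and earlier arrows, while the
second involves only later arrows. The number of sites ever occupied by
descendants of $(i,s)$ within time $u_0$ is dominated by a Yule process, so it
is a.s.\ finite. Hence the second requirement has probability $o(1)$ as
$N\to\infty$. By the Mecke formula, the expected number of relays is at most
\[
Cr\tau(N)\Big(a_-(\eta r/4)+\P[\omega^*_{u_0}>\eta r/4]\Big)\cdot o(1).
\]
By \eqref{poly}, $r\tau(N)a_-(\eta r/12)$ is bounded. By Lemma~\ref{L:tau},
$r\tau(N)/\tau(r)^2\to0$. So by Lemma~\ref{L:one}(ii), the factor in front of
$o(1)$ is bounded for fixed $l_0$. Hence $\P[E_4^{\rm c}]\to0$.

\medskip\noindent
{\bf Tracing the leftmost 1.} Assume that $E_1,\ldots,E_4$ occur, that $N$ is
large, and that $\Delta(X_t)>(1+9\eta)r$ for some $t\leq U$. We will find a
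long arrow. Let $j$ be the leftmost 1 of $X_t$, and let
$Y(s):=\xi^{j,t}_s-ms$ be the position of its ancestor at time $s$. Then
\begin{equation}\label{start}
Y(t)\leq\ov M_t-(1+8\eta)r.
\end{equation}
Put $t_l:=\max\{0,(\lfloor2^{-l}t\rfloor-1)2^l\}$. Then $t-t_l<2^{l+1}$ and
$0\leq t_l-t_{l+1}\leq2^{l+1}$. If $t_l>0$, then $t_l+2^l\leq t$, so
$\xi^{j,t}_{t_l}\in\Xi^{t_l+2^l}_{t_l}$.

The ancestor at time $t_J$ has type 1. Therefore
$Y(t_J)\geq\ov M_{t_J}-\eta r$. This follows from $E_2$ if $t_J>0$, and from
the fact that $x$ is fixed if $t_J=0$. We claim that
\[
Y(t_l)\geq z_l:=\ov M_t-2\eta r-\sum_{i=l}^{J-1}d_i\qquad(l_0\leq l\leq J).
\]
For $l=J$ this follows from $E_1$. Also by $E_1$, all $z_l$ lie in
$(-(K+1)r,Kr]$. If $Y(t_{l+1})\geq z_{l+1}$ but $Y(t_l)<z_l$, then $t_l>0$ and
the ancestor at time $t_l$ is fast at level $l$, contrary to $E_3$. This proves
the claim, and in particular
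\begin{equation}\label{end}
Y(t_{l_0})\geq\ov M_t-3\eta r.
\end{equation}

By \eqref{start} and \eqref{end}, in a time interval of length at most $u_0$
the path $Y$ gets from one side of
\[
{\cal I}:=\big[\ov M_t-(1+7\eta)r,\ \ov M_t-4\eta r\big]
\]
to the other, starting and ending at distance at least $\eta r$ from $\cal I$.
Between jumps, $Y$ moves by at most $|m|u_0<\eta r/2$. If $Y$ visited $\cal I$
during $[t_{l_0},t]$, then the next arrow that it follows backwards would be a
relay, contrary to $E_4$. So $Y$ jumps over $\cal I$, along an arrow at some
time $s\in(t_{l_0},t]$ with its head to the left of $\cal I$ and its tail to
the right. Since $|\ov M_{s-}-\ov M_t|\leq\eta r$ and
$5\eta r\leq g\leq6\eta r$, this arrow is long.

The probability in \eqref{goal} is therefore at most
$\sum_{i=1}^4\P[E_i^{\rm c}]$. We let $N\to\infty$, then $l_0\to\infty$ and
$\theta\to0$, and finally $K\to\infty$. This proves \eqref{goal}.
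\end{proof}

\appendix
\section{Appendix}

The estimates below are of a standard kind. We include proofs because we need
them without a second moment.

\subsection{A single random walk}

\begin{lemma}[The time scale]\label{L:tau}
The function $\tau$ is continuous, nondecreasing and unbounded, with
$\tau(y)=1$ for $y\leq1$ and $\tau(uy)\leq u^2\tau(y)$ for $u\geq1$. Under
\eqref{DA}, $V$ is slowly varying,
\[
\tau(uy)\geq cu^{3/2}\tau(y)\quad(u\geq1,\ y\geq1/\pi),\qquad
\sum_{|k|>y}|k|a(k)=o\big(y/\tau(y)\big)\quad(y\to\infty).
\]
\end{lemma}

\begin{proof}
The first statements hold because $1/\tau(y)=\sum_ka(k)(k^2y^{-2}\wedge1)$ and
$V$ is nondecreasing. For almost every $y$ we have
$yV'(y)/V(y)=2\tau(y)\ov a(y)\leq2$. Under \eqref{DA} this tends to zero, which
gives slow variation and $V(uy)\leq Cu^{1/2}V(y)$. The last sum equals
$y\ov a(y)+\int_y^\infty\ov a(z)\di z$, which is $o(y/\tau(y))$ by \eqref{DA}
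and the lower bound on $\tau$.
\end{proof}

\begin{lemma}[Displacement]\label{L:one}
Assume \eqref{DA}.
\begin{itemize}
\item[\rm(i)] If $u_N/\tau(N)\to s\geq0$, then $\omega_{u_N}/N$ converges in
law to $W_s$.
\item[\rm(ii)] For $u>0$ and $z\geq1$, we have
$\P[\omega^*_u>3z]\leq ua_-(z)+C(u/\tau(z))^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:tau}, for each $\de>0$ we have
\[
u_N\,\ov a(\de N)\to0,\qquad
\frac{u_N}{N^2}\sum_{|k|\leq\de N}k^2a(k)\to s,\qquad
\frac{u_N}N\sum_{|k|>\de N}|k|a(k)\to0.
\]
So (i) follows from \cite[Thm~15.14]{Kal02}.

For (ii) we use the truncation argument of \cite{FN71}. We may assume that
$u/\tau(z)$ is less than one and so small that $u\sum_{|k|>z}|k|a(k)\leq z$,
since otherwise the bound is trivial. Let $\omega'$ be the compensated sum of
the jumps of $\omega$ that have absolute size at most $z$. Except with
probability $ua_-(z)$, there is no jump greater than $z$ up to time $u$, and
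then $\omega\leq\omega'+z$ on $[0,u]$. With $\lambda:=z^{-1}\log(\tau(z)/u)$,
\[
\log\E\big[e^{\lambda\omega'_u}\big]
=u\sum_{|k|\leq z}a(k)\big(e^{-\lambda k}-1+\lambda k\big)
\leq u\,e^{\lambda z}\,V(z)/z^2=1.
\]
Doob's inequality gives
$\P[\sup_{v\leq u}\omega'_v>2z]\leq e^{1-2\lambda z}=e\,(u/\tau(z))^2$.
\end{proof}

\subsection{Coalescing random walks}

\begin{lemma}[Range]\label{L:range}
For every kernel,
\[
\Gamma(u)=\sum_k\P_k[H\leq u]=1+2\int_0^u\sum_ka(k)\,\P_k[H>s]\,\di s,
\]
and $\Gamma(\tau(y))\leq20y$ for $y\geq1$.
\end{lemma}

\begin{proof}
The first identity is translation invariance. For the second, note that $\zeta$
jumps at rate 2. By time reversal and symmetry, a jump at time $s$ leads to a
new site with probability $\sum_ka(k)\P_k[H>s]$.

Up to time $\tau(y)$, the expected number of jumps of absolute size greater
than $y$ is $2\tau(y)\ov a(y)\leq2$. The sum $\zeta'$ of the other jumps is an
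independent martingale with $\E[(\zeta'_{\tau(y)})^2]\leq2y^2$. Between large
jumps, $\zeta$ visits at most $1+2\sup_{s\leq\tau(y)}|\zeta'_s|$ sites. By
Doob's inequality, $\Gamma(\tau(y))\leq3(1+4\sqrt2\,y)\leq20y$.
\end{proof}

\begin{lemma}[Hitting times]\label{L:hit}
Assume \eqref{DA}. Let $\ee$ be an independent exponential time with mean
$\tau(N)$, and let $k=k_N$ be integers with $k/N\to y\in\R$. Then
\[
\P_k[H<\ee]\to e^{-|y|}\qquad\text{and}\qquad
N^{-1}\E_k|\zeta_{\ee\wedge H}|\to|y|.
\]
\end{lemma}

\begin{proof}
Let $\psi(z):=2\sum_ja(j)(1-\cos jz)$, so that
$\E_0[e^{iz\zeta_u}]=e^{-u\psi(z)}$. By Lemma~\ref{L:one}(i),
$\tau(N)\psi(v/N)\to v^2$. We have $\psi(z)\geq c/\tau(1/|z|)$ for
$0<|z|\leq\pi$. For small $|z|$ this follows from \eqref{DA} and
\[
\psi(z)\geq\tfrac23z^2\sum_{|j|\leq1/|z|}j^2a(j)
=\tfrac23\big(\tau(1/|z|)^{-1}-\ov a(1/|z|)\big),
\]
and for the remaining $z$ it follows from assumption (i). By Lemma~\ref{L:tau},
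$\tau(N)\psi(v/N)\geq c|v|^{3/2}$ for $1\leq|v|\leq\pi N$. Fourier inversion
and dominated convergence now give
\[
N\,\P_k[\zeta_\ee=0]=\frac1{2\pi}\int_{-\pi N}^{\pi N}
\frac{\cos(kv/N)\,\di v}{1+\tau(N)\psi(v/N)}\longrightarrow
\frac1{2\pi}\int_\R\frac{\cos(yv)\,\di v}{1+v^2}=\tfrac12e^{-|y|}.
\]
The first claim follows since
$\P_k[H<\ee]=\P_k[\zeta_\ee=0]/\P_0[\zeta_\ee=0]$.

Under $\P_0$, the variable $\zeta_\ee/N$ converges in law to a variable with
density $\frac12e^{-|z|}$. It is also uniformly integrable. Indeed, the jumps
of absolute size at most $N$ contribute a term that is bounded in $L^2$, and by
Lemma~\ref{L:tau} the others contribute a term that tends to zero in $L^1$.
Hence $N^{-1}\E_k|\zeta_\ee|\to|y|+e^{-|y|}$ and $N^{-1}\E_0|\zeta_\ee|\to1$.
The second claim follows from
$\E_k|\zeta_{\ee\wedge H}|=\E_k|\zeta_\ee|-\P_k[H<\ee]\,\E_0|\zeta_\ee|$.
\end{proof}

\begin{lemma}[Density]\label{L:dens}
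Assume \eqref{DA}. Then $\rho(\tau(y))\leq C/y$ for $y\geq1$. Consequently, for
$1\leq u\leq\tau(N)$,
\[
\rho(u)\leq Cu^{-1/2}\qquad\text{and}\qquad
\rho(u)\leq CN^{-1}\big(\tau(N)/u\big)^{2/3}.
\]
\end{lemma}

\begin{proof}
We use the argument of Bramson and Griffeath \cite{BG80}. Since
$\P[\ee>2\tau(N)]=e^{-2}<e^{-1}$, Lemma~\ref{L:hit} and assumption (i) give a
constant $c>0$ such that $\P_k[H\leq2\tau(n)]\geq c$ for all integers $n\geq1$
and $|k|\leq n$.

Cut $\Z$ into blocks of $n$ sites. In each block, pair off the points of
$\Xi^0_{-u}$, leaving at most one unpaired. The pairs have density at least
$\frac12(\rho(u)-1/n)$. Each pair coalesces within a further time $2\tau(n)$
with conditional probability at least $c$. By translation invariance,
\[
\rho(u+2\tau(n))-1/n\leq(1-c/2)\big(\rho(u)-1/n\big).
\]
So there is an integer $l$, not depending on $n$, such that $\rho(u)\leq4/n$
implies $\rho(u+2l\tau(n))\leq2/n$. Taking $n=1,2,4,\ldots$ in turn gives
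$\rho\big(2l\sum_{i=0}^j\tau(2^i)\big)\leq2^{1-j}$. By Lemma~\ref{L:tau}, the
argument of $\rho$ is at most $\tau(C2^j)$. Since $\rho$ is nonincreasing, the
first claim follows.

For the consequences, write $u=\tau(y)$ with $1\leq y\leq N$. By
Lemma~\ref{L:tau}, $u\leq y^2$ and $\tau(N)\geq c(N/y)^{3/2}u$.
\end{proof}

\end{document}
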